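# Generic independence of Laplace eigenvalues and eigenfunction products, by counting Taylor coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürst, Hekkelman and Leimbach proved that, for a generic metric on a closed manifold, the rational powers of the non-zero Laplace eigenvalues are linearly independent over $\mathbb Q$ and the products of eigenfunctions are linearly independent. They proved the same within each conformal class. We give a short proof of the full theorem. Their three pseudodifferential arguments are replaced by one local lemma, proved by counting Taylor coefficients.

## 1. Introduction

Let $M$ be a connected compact smooth manifold without boundary, of dimension $d\ge2$. Let $\mathcal R(M)$ be the space of smooth Riemannian metrics with the $C^\infty$ topology. Write $[\gamma]\subset\mathcal R(M)$ for the conformal class of a metric $\gamma$. A set is *residual* if it is a countable intersection of open dense sets. Each $[\gamma]$ is homeomorphic to $C^\infty(M)$, so its residual subsets are dense by Baire's theorem.

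Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Delta_g=-\operatorname{div}_g\nabla$, with real orthonormal eigenfunctions $e_0,e_1,\dots$. For a finitely supported multi-index $\alpha=(\alpha_j)_{j\ge1}$, put $e^\alpha=\prod_j e_j^{\alpha_j}$. The empty product is $1$, a non-zero multiple of $e_0$.

**Theorem** (Fürst–Hekkelman–Leimbach [FHL]). *Let $G$ be the set of metrics with the following two properties.*

1. *The number $1$ and the numbers $\lambda_j^q$, for $j\ge1$ and $q\in\mathbb Q\setminus\{0\}$, form a linearly independent family over $\mathbb Q$. In particular, the spectrum is simple.*
2. *The functions $e^\alpha$ are linearly independent over $\mathbb C$.*

*Then $G$ is residual in $\mathcal R(M)$, and $G\cap[\gamma]$ is residual in $[\gamma]$ for every metric $\gamma$.*

### Previous results

Generic simplicity of the spectrum is due to Uhlenbeck [U]; see [BW, BU] for smooth metrics and conformal classes. Privat and Sigalotti [PS] proved that, for the Dirichlet Laplacian on a generic domain, the squares of the eigenfunctions are linearly independent and the eigenvalues are rationally independent. Nersesyan [N] treated the squares for generic Schrödinger potentials. Agrachev, Da Ponte, Lerario and Testa [ADLT] showed, using the Nash–Moser theorem, that generic scale-invariant properties of functions pass to each individual eigenfunction of a generic metric.

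To my knowledge, the only previous proof of the Theorem is that of [FHL]. It continues a hypothetical relation along conformal perturbations, by applying Rellich's theorem to Gram matrices. It differentiates the relation using a resolvent formula for the variation of eigenfunctions. This produces a pseudodifferential operator of finite rank, whose symbol is computed to two orders and averaged over the cosphere. The argument is run three times: for the squares, for certain auxiliary functions when $d\ge3$, and for all products.

### What is new

We prove one local statement about a *fixed* metric (Lemma 2). If the conformal factor has algebraically independent Taylor coefficients, then an identity
$$A(e)=\sum_{i,j}B_{ij}(e)\,\langle\nabla e_i,\nabla e_j\rangle_g ,$$
with polynomials $A$ and $B_{ij}$, can hold only if both sides vanish.

The idea is that otherwise the identity could be solved for the conformal factor. The eigenvalue equations would then determine this function of $d$ variables from Cauchy data, which are finitely many functions of $d-1$ variables. Those have too few Taylor coefficients.

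All three independence statements follow from this lemma in a few lines, for all $d\ge2$ at once. We use no pseudodifferential operators, no continuation of relations and no formula for the variation of eigenfunctions. The proof also gives an explicit sufficient condition for independence of products, valid on every open subset of $M$ (Lemma 3).

**Credit.** The order of the deductions (squares, first variations, eigenvalues, all products) is that of [FHL], as is the separation of products by their weights $\sum\alpha_j\lambda_j$. The first variation of an eigenvalue is due to Berger [B]. Comparing functions of $d$ and of $d-1$ variables by counting coefficients is a classical idea, associated with Hilbert's thirteenth problem [H]. Other uses of jets in genericity proofs appear in [KM] for Killing tensors and, following Wendl, in [MS] for equivariant simplicity of the spectrum.

## 2. Standard facts

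We use three classical facts from analysis.

**(F1) Generic simplicity** [BW, BU]. In each conformal class, the metrics with simple spectrum form a residual set.

**(F2) Dependence on the metric.** Each $\lambda_j$ is continuous on $\mathcal R(M)$ [BU, Theorem 2.2]. Near a metric where $\lambda_j$ is simple, $e_j\in C^2(M)$ can be chosen to depend continuously on the metric. There, $\lambda_j$ and $e_j$ are smooth along smooth finite-dimensional families of metrics.

(The assertions about simple eigenvalues are the implicit function theorem for $(u,\lambda)\mapsto(\Delta_gu-\lambda u,\ \int u^2dv_g-1)$, as a map from $C^{2,1/2}\times\mathbb R$ to $C^{0,1/2}\times\mathbb R$. Its derivative at a simple eigenpair is invertible by the Fredholm alternative.)

**(F3) Unique continuation** [A]. An eigenfunction does not vanish identically on any non-empty open set. Hence each $e^\alpha$ is non-zero on a dense open set.

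From algebra we use the basic property of transcendence degree [L, Ch. VIII, §1]: if $r$ elements are algebraically independent over a field $K$, and each is algebraic over $K(t_1,\dots,t_s)$, then $r\le s$.

## 3. The local lemma

Fix a metric $\gamma$, a countable dense set $S\subset M$, and a chart centred at each point of $S$. Let $k\subset\mathbb R$ be the field generated by the Taylor coefficients of the components $\gamma_{ab}$ at all these points. This field is countable.

Call a metric $g=\varphi\gamma$ **transcendental** if, for each $p\in S$, the numbers $\partial^\beta\varphi(p)$, $\beta\in\mathbb N^d$, are algebraically independent over $k$.

**Lemma 1.** *The transcendental metrics are residual in $[\gamma]$.*

*Proof.* They are defined by the countably many conditions
$$Q\big((\partial^\beta\varphi(p))_{|\beta|\le n}\big)\ne0,$$
where $p\in S$, $n\in\mathbb N$, and $Q$ is a non-zero polynomial over $k$. Each condition is open. Each is also dense: adding to $\varphi$ a small polynomial times a fixed cutoff function moves its $n$-jet at $p$ to any nearby value, and $Q$ does not vanish on an open set. ∎

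**Lemma 2.** *Let $g=\varphi\gamma$ be transcendental, let $e=(e_1,\dots,e_N)$, and let $A$ and $B_{ij}$ be real polynomials in $N$ variables. If*
$$A(e)=\sum_{i,j=1}^N B_{ij}(e)\,\langle\nabla e_i,\nabla e_j\rangle_g \tag{3.1}$$
*on an open set $U\subset M$, then $A(e)=0$ on $U$.*

*Proof.* Suppose not. Then $A(e(p))\ne0$ at some $p\in S\cap U$.

Replace every smooth function by its formal Taylor series at $p$. This respects sums, products and derivatives, so we may compute in the fraction field $F$ of $\mathbb R[[x_1,\dots,x_d]]$. Let $K\subset F$ be the fraction field of $k[[x_1,\dots,x_d]]$. It is stable under each $\partial_a$, and it contains the $\gamma_{ab}$ and the entries $\gamma^{ab}$ of the inverse matrix.

**Step 1. The series $\partial^\beta\varphi$ are algebraically independent over $K$.**

After clearing denominators, a non-trivial relation would read $\sum_i c_im_i=0$. Here the $m_i$ are distinct monomials in the $\partial^\beta\varphi$, and $0\ne c_i\in k[[x]]$. Let $x^\nu$ have least total degree among the monomials occurring in any of the $c_i$, and let $c_{i,\nu}\in k$ be its coefficient in $c_i$. The coefficient of $x^\nu$ in the relation gives
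$$\sum_i c_{i,\nu}\,m_i(p)=0.$$
This is a non-trivial relation over $k$ among the numbers $\partial^\beta\varphi(p)$, which is impossible.

**Step 2. The series $\varphi$ is algebraic over the Cauchy data.**

In coordinates, the eigenvalue equation is
$$\sum_{a=1}^d\partial_aJ_j^a=-\lambda_j\sqrt{\det g}\;e_j,
\qquad\text{where}\quad J_j^a=\sqrt{\det g}\,\sum_{b=1}^d g^{ab}\partial_be_j. \tag{3.2}$$
As Cauchy data we take $e_j$ and the flux in the last direction,
$$f_j:=J_j^d=\varphi^{(d-2)/2}\sqrt{\det\gamma}\,\sum_{b=1}^d\gamma^{db}\partial_be_j .$$

Let $C\subset\mathbb R$ be the finite set consisting of $\lambda_1,\dots,\lambda_N$ and the coefficients of $A$ and the $B_{ij}$. Put
$$T_n=C\cup\{\partial^\beta e_j,\ \partial^\beta f_j\ :\ 1\le j\le N,\ |\beta|\le n,\ \beta_d=0\}.$$
Only derivatives in the first $d-1$ directions occur, so $|T_n|=O(n^{d-1})$. Let $E_n$ be the field of all elements of $F$ that are algebraic over $K(T_n)$. Thus $E_0\subset E_1\subset\cdots$.

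Completing the square in the last variable gives
$$\langle\nabla e_i,\nabla e_j\rangle_g
=\frac1\varphi\sum_{a,b<d}\Big(\gamma^{ab}-\frac{\gamma^{ad}\gamma^{bd}}{\gamma^{dd}}\Big)\partial_ae_i\,\partial_be_j
+\frac1{\varphi^{d-1}}\,\frac{f_if_j}{\gamma^{dd}\det\gamma}.$$
Substituting this in (3.1) and multiplying by $\varphi^{d-1}$, we obtain
$$A(e)\,\varphi^{d-1}=b_1\varphi^{d-2}+b_0,
\qquad\text{with } A(e),\,b_0,\,b_1\in K(T_1). \tag{3.3}$$
Since $A(e)\ne0$ and $d\ge2$, this is a non-trivial polynomial equation for $\varphi$. Hence $\varphi\in E_1$.

It follows that the $g^{ab}$ and $\sqrt{\det g}$ lie in $E_1$. Solving the definition of $f_j$ for $\partial_de_j$ gives $\partial_de_j\in E_1$. Therefore every $J_j^a$ lies in $E_1$.

**Step 3. Each $\partial_a$ maps $E_n$ into $E_{n+2}$.**

For $m\ge n$ we have the rule
$$\partial_aT_n\subset E_m\quad\Longrightarrow\quad\partial_aE_n\subset E_m. \tag{3.4}$$
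Indeed, the product and quotient rules show that $\partial_a$ maps $K(T_n)$ into $E_m$. If $z\in E_n$ has minimal polynomial $q(X)=\sum_i q_iX^i$ over $K(T_n)$, then $q'(z)\ne0$. Differentiating $q(z)=0$ gives
$$\partial_az=-\frac{\sum_i(\partial_aq_i)z^i}{q'(z)}\in E_m.$$

For $a<d$ we have $\partial_aT_n\subset T_{n+1}\cup\{0\}$, so (3.4) gives $\partial_aE_n\subset E_{n+1}$. By (3.2) and Step 2,
$$\partial_df_j=-\lambda_j\sqrt{\det g}\;e_j-\sum_{a<d}\partial_aJ_j^a\ \in E_2.$$
We also have $\partial_de_j\in E_2$. Differentiating these two elements at most $n$ times in the first $d-1$ directions shows that $\partial_dT_n\subset E_{n+2}$. By (3.4), $\partial_dE_n\subset E_{n+2}$.

**Step 4. The count.**

By Steps 2 and 3, the $\binom{n+d}{d}$ series $\partial^\beta\varphi$ with $|\beta|\le n$ all lie in $E_{2n+1}$. By Step 1 they are algebraically independent over $K$. Hence
$$\binom{n+d}{d}\le|T_{2n+1}|=O(n^{d-1}).$$
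The left side grows like $n^d/d!$, which is a contradiction. ∎

## 4. Proof of the Theorem

Call $\alpha\cdot\lambda=\sum_j\alpha_j\lambda_j$ the *weight* of $e^\alpha$.

**Lemma 3.** *If $g$ is transcendental, then any family of products $e^\alpha$ with pairwise distinct weights is linearly independent over $\mathbb C$ on every non-empty open set $U\subset M$.*

*Proof.* The $e^\alpha$ are real, so it suffices to consider real coefficients. On polynomials in $y_1,\dots,y_N$ define $D=\sum_j\lambda_jy_j\,\partial/\partial y_j$, so that $Dy^\alpha=(\alpha\cdot\lambda)y^\alpha$. The chain rule gives
$$\Delta_g\big(P(e)\big)=(DP)(e)-\sum_{i,j}\frac{\partial^2P}{\partial y_i\partial y_j}(e)\,\langle\nabla e_i,\nabla e_j\rangle_g.$$
If $P(e)=0$ on $U$, the left side vanishes there, and Lemma 2 gives $(DP)(e)=0$ on $U$.

By iteration, a relation $\sum_\alpha c_\alpha e^\alpha=0$ on $U$ implies
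$$\sum_\alpha(\alpha\cdot\lambda)^m\,c_\alpha e^\alpha=0\quad\text{on }U,\qquad m=0,1,2,\dots$$
The weights are distinct, so their Vandermonde matrix is invertible. Thus each $c_\alpha e^\alpha$ vanishes on $U$, and (F3) gives $c_\alpha=0$. ∎

Write $\Lambda_N(g)=(\lambda_1(g),\dots,\lambda_N(g))$.

**Lemma 4.** *If $Z\subset\mathbb R^N$ is closed and nowhere dense, then $\{g\in[\gamma]:\Lambda_N(g)\notin Z\}$ is open and dense in $[\gamma]$.*

*Proof.* The set is open by (F2). Let $W\subset[\gamma]$ be open and non-empty. By (F1) and Lemma 1, $W$ contains a transcendental metric $g$ with simple spectrum. For this metric put
$$w_j=\frac{d-2}{2}\,|\nabla e_j|_g^2-\frac d2\,\lambda_je_j^2,\qquad 1\le j\le N.$$

These functions are linearly independent. Indeed, if $\sum_j c_jw_j=0$, then Lemma 2 gives $\sum_j c_j\lambda_je_j^2=0$. The squares $e_j^2$ have the distinct weights $2\lambda_j$, so Lemma 3 gives $c_j\lambda_j=0$. Hence $c_j=0$.

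For $t\in\mathbb R^N$ let $\psi_t=\sum_it_iw_i$ and $g_t=\exp(\psi_t)\,g$. The Rayleigh quotient of $g_t$ is
$$R_t(u)=\frac{\int_M|\nabla u|_g^2\,\exp\!\big(\tfrac{d-2}{2}\psi_t\big)\,dv_g}{\int_Mu^2\,\exp\!\big(\tfrac d2\psi_t\big)\,dv_g}.$$
By (F2) we may differentiate $\lambda_j(g_t)=R_t(e_j(g_t))$ at $t=0$. Since $e_j$ is a critical point of $R_0$, the variation of the eigenfunction does not contribute. Therefore
$$\frac{\partial\lambda_j(g_t)}{\partial t_i}\Big|_{t=0}
=\frac{\partial R_t(e_j)}{\partial t_i}\Big|_{t=0}
=\int_Mw_iw_j\,dv_g.$$
This is the Gram matrix of linearly independent functions, so it is invertible. By the inverse function theorem, $\Lambda_N(W)$ contains a non-empty open subset of $\mathbb R^N$. It therefore contains a point outside $Z$. ∎

*Proof of the Theorem.*

**Density.** Apply Lemma 4 to the zero sets of the countably many non-zero polynomials with rational coefficients, for all $N$. Together with Lemma 1, this gives a residual, hence dense, set of metrics in $[\gamma]$ that are transcendental and have $\lambda_1,\lambda_2,\dots$ algebraically independent over $\mathbb Q$. We check that every such metric lies in $G$.

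For all $m,N\ge1$, the numbers $\lambda_1^{1/m},\dots,\lambda_N^{1/m}$ generate a field of transcendence degree $N$, so they are algebraically independent. Distinct Laurent monomials in them are therefore linearly independent over $\mathbb Q$. Taking for $m$ a common denominator of the exponents in a proposed relation proves property 1.

In particular, distinct multi-indices have distinct weights. Lemma 3 then gives property 2.

So $G\cap[\gamma]$ is dense in $[\gamma]$. As $\gamma$ was arbitrary, $G$ is dense in $\mathcal R(M)$.

**Residuality.** It remains to see that $G$ is a countable intersection of open subsets of $\mathcal R(M)$. Property 1 consists of countably many open conditions, by continuity of the eigenvalues, and it implies that the spectrum is simple.

Let $V_N$ be the set of metrics for which $\lambda_1,\dots,\lambda_N$ are simple and the products $e^\alpha$ with $\alpha\in\mathbb N^N$ and $|\alpha|\le N$ are linearly independent. Linear independence of finitely many vectors in $C^0(M)$ is an open condition, so $V_N$ is open by (F2). Finally,
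$$G=\{g:\text{property 1 holds}\}\cap\bigcap_{N\ge1}V_N .$$
Together with density, this shows that $G$ is residual in $\mathcal R(M)$ and that $G\cap[\gamma]$ is residual in $[\gamma]$. ∎

## 5. Remarks

**More general relations.** Lemma 4 also gives the extension stated in [FHL, Remark 1]. The zero set of a non-zero real-analytic function on $\mathbb R^N$ is closed and nowhere dense, and so is that of a $C^1$ function with nowhere vanishing gradient. The eigenvalues of a generic metric in $[\gamma]$ therefore avoid any countable family of such sets.

**Independence on open sets.** Generically, the $e^\alpha$ are linearly independent on every non-empty open subset of $M$. Lemma 3 gives density of such metrics. The residuality argument applies unchanged to each member of a countable base of open sets.

**The dimension.** In Lemma 2, the hypothesis $d\ge2$ enters at (3.3). It is necessary: when $d=1$, the function $\lambda_je_j^2+|\nabla e_j|_g^2$ is constant for every metric.
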